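\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Rigidity of circle polyhedra]{A Short Proof of the Rigidity of Convex Circle Polyhedra in the $2$-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C26, 52C25}
\keywords{circle polyhedron, inversive distance, hyperbolic geometry, arm lemma}

\begin{document}

\begin{abstract}
Bowers, Bowers and Pratt proved that a convex, proper, non-unitary circle polyhedron in $\mathbb{S}^2$ is determined by its faces up to a M\"obius transformation. We give a short, self-contained proof. Their arm lemma, first obtained by a double induction on deformations of hyperbolic polygons, follows directly from comparing signed distances to a line. A final section removes the non-unitary hypothesis.
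\end{abstract}

\maketitle

\section*{Introduction}

Take a polyhedral decomposition of the $2$-sphere and assign a circle to each vertex, so that the circles around any one face have a common orthogonal circle. The result is a \emph{circle polyhedron}, or \emph{c-polyhedron}. Suppose each face is known up to a M\"obius transformation. Is the whole configuration then known?

For a triangulation, this asks whether the inversive distances along the edges determine the circles, a question raised by Bowers and Stephenson~\cite{BS}. Guo~\cite{Guo} and Luo~\cite{Luo} proved local and global uniqueness on Euclidean and hyperbolic surfaces when overlaps are at most $\pi/2$, whereas Ma and Schlenker~\cite{MS} found counterexamples on the sphere. Bowers, Bowers and Pratt~\cite{BBP} then proved the following analogue of Cauchy's theorem~\cite{Cauchy}. Its terms are defined in Section~\ref{sec:prelim}.

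\begin{MainTheorem}[Bowers--Bowers--Pratt]
Let $\mathcal{C}$ and $\mathcal{C}'$ be convex, proper, non-unitary c-polyhedra on one oriented abstract spherical polyhedron $P$, both consistently oriented. Suppose that corresponding faces are M\"obius-congruent, or that $P$ is a triangulation and corresponding edges have equal inversive distances. Then one M\"obius transformation carries $\mathcal{C}$ to $\mathcal{C}'$.
\end{MainTheorem}

The two alternatives are the general form and the circle packing form of the theorem in~\cite{BBP}. We know of no proof other than the original one. The recent extension of Bowers, Bowers and Lutz~\cite{BBL} uses the theorem as an ingredient.

We keep the outline of~\cite{BBP}, which attaches a hyperbolic polygon to each vertex and plays a four vertex lemma for these polygons against Cauchy's count of sign changes. The difficulty is an arm lemma in which some sides may grow while the angles open. In~\cite{BBP} the arm is deformed one side at a time, and it may lose convexity on the way. Dealing with this takes two nested inductions, several cases and three auxiliary lemmas, on top of the classical arm lemma.

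Here nothing is deformed. We start at the vertex farthest from the chord and walk towards either end, recording the signed distance to a fixed line and the angle of travel. Two explicit formulas show that the opened arm stays ahead. It need not be convex, and the classical arm lemma comes out as a special case. We also replace the analysis of coaxial families in~\cite{BBP} by a few lines of linear algebra. Beyond standard facts about the hyperboloid model, the proof uses only Euler's formula.

The idea of splitting an arm where its tangent is parallel to the chord, and then projecting, is not ours. In the Euclidean plane it is Zaremba's proof of Cauchy's arm lemma~\cite{SZ} and the usual proof of Schur's theorem~\cite{Chern}; see~\cite{OR} for an account. Hyperbolic comparison theorems for curves of equal length are also known; see~\cite{GS}, and a 1985 preprint of C.~L.~Epstein cited in~\cite{Ni}. A related monotonicity for polygons with hyperideal vertices appears in~\cite[\S3.3]{HHLQ}. What we add is a hyperbolic form of the projection argument that allows sides to grow. The Minkowski description of circles is standard, and is used for c-polyhedra in~\cite{BBL}.

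Sections~\ref{sec:prelim}--\ref{sec:proof} prove the Main Theorem. Section~\ref{sec:tangent}, which is not needed for that proof, allows adjacent circles to be tangent. This was done in~\cite{BBL} for strictly convex triangulated c-polyhedra; we treat arbitrary faces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circles as vectors}
Give $\mathbb{R}^{3,1}$ the product $x\cdot y=x_1y_1+x_2y_2+x_3y_3-x_4y_4$, and identify $\mathbb{S}^2$ with the set of future null rays. An oriented circle is the boundary of a disk $\{x\cdot c\ge0\}$ for a unique unit spacelike vector $c$. The inversive distance between circles $c$ and $d$ is $-c\cdot d$. Two circles are orthogonal when their vectors are, and three are coaxial when their vectors are linearly dependent. The time-preserving isometries of $\mathbb{R}^{3,1}$ form the inversive group. Those that preserve the orientation of $\mathbb{S}^2$ are the M\"obius transformations.

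The future unit timelike vectors in $c^\perp$ form a hyperbolic plane, which $x\mapsto x+c$ identifies with the open disk of $c$ in its Poincar\'e metric. A circle $n$ orthogonal to $c$ cuts this plane in the line $x\cdot n=0$. If two such lines cross, the half-planes $x\cdot n_1\le0$ and $x\cdot n_2\le 0$ meet in a wedge of angle $\arccos(-n_1\cdot n_2)$. If the lines are ultraparallel, their distance is $\arcosh|n_1\cdot n_2|$.

\subsection{Circle polyhedra}
An \emph{abstract spherical polyhedron} $P$ is an oriented decomposition of the sphere into polygons whose graph has no loops or multiple edges.

\begin{Definition}[Convex c-polyhedron]
A \emph{convex c-polyhedron} on $P$ consists of an oriented circle $c_v$ for each vertex $v$ and an oriented \emph{ortho-circle} $n_f$ for each face $f$, such that
\[
c_v\cdot n_f\le0\ \text{ for all } v \text{ and } f,\qquad c_v\cdot n_f=0\ \text{ for } v\in f,
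\]
and any three consecutive vertices of a face have linearly independent vectors. It is \emph{non-unitary} if $|c_v\cdot c_w|\ne1$ for every edge $vw$. It is \emph{consistently oriented} if, travelling along each oriented circle $n_f$, one meets the circles of $f$ in the cyclic order given by the orientation of $P$.
\end{Definition}

The definition in~\cite{BBP} imposes further conditions on how the disks overlap, which we shall not need. Primes will always refer to $\mathcal{C}'$. Either hypothesis of the Main Theorem gives
\begin{equation}\label{eq:gram}
c_u\cdot c_w=c'_u\cdot c'_w\quad\text{whenever $u$ and $w$ lie on a common face,}
\end{equation}
and this is all that we use.

\subsection{Links and properness}
Fix a vertex $v$ of a convex non-unitary c-polyhedron. Let $H_v\subset c_v^\perp$ be its hyperbolic plane. For each face $f\ni v$ let $\ell_f=H_v\cap n_f^\perp$, and put
\[
K_v=\{x\in c_v^\perp: x\cdot n_f\le0\text{ for all }f\ni v\}.
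\]
For a neighbor $w$ of $v$, let $\bar w=c_w-(c_w\cdot c_v)c_v$. If $f$ and $g$ are the faces along $vw$, then
\begin{equation}\label{eq:wbar}
\bar w\in K_v,\qquad \bar w\cdot n_f=\bar w\cdot n_g=0,\qquad \bar w\cdot\bar w=1-(c_v\cdot c_w)^2\neq0 .
\end{equation}
If $\bar w$ is timelike, both $\ell_f$ and $\ell_g$ pass through the point of $H_v$ proportional to $\bar w$. If it is spacelike, both are perpendicular to the line $H_v\cap\bar w^\perp$.

\begin{Definition}[Proper c-polyhedron, link]
The c-polyhedron is \emph{proper} if at each vertex $v$ the lines $\ell_f$ are distinct and there is a compact convex polygon $L(v)\subset K_v\cap H_v$, the \emph{link}, of the following form. Its boundary has one \emph{black side} on each $\ell_f$, in the cyclic order of the faces about $v$.\footnote{The order is no restriction. If every $\ell_f$ carries a side of $K_v\cap H_v$, then by \eqref{eq:wbar} consecutive faces give facets of $K_v$ with a common ray.} It passes from each of these lines to the next either at their point of intersection, a \emph{green vertex}, or along their common perpendicular, a \emph{green side}.
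\end{Definition}

These are the green-black polygons of~\cite{BBP}. We call the green vertices and green sides \emph{joints}. There is one joint for each edge $vw$ at $v$. Its \emph{size} is the interior angle or the length:
\[
s(vw)=\arccos(-n_f\cdot n_g)\qquad\text{or}\qquad s(vw)=\arcosh|n_f\cdot n_g|.
\]
Thus an edge gives joints of the same kind and size in the links of its two ends.

A link has at least three black sides. Three sides of a convex polygon cannot lie on lines of one pencil, so the vectors $n_f$ with $f\ni v$ span $c_v^\perp$. Hence the cone $K_v$ contains no line.

\subsection{A congruence criterion}

\begin{Lemma}\label{lem:links}
Let $\mathcal{C}$ and $\mathcal{C}'$ be convex, proper, non-unitary c-polyhedra on $P$ that satisfy \eqref{eq:gram}.
\begin{enumerate}
\item[(i)] In $L(v)$ and $L'(v)$, corresponding joints are of the same kind and corresponding black sides have the same length.
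\item[(ii)] If $s(e)=s'(e)$ for every edge $e$, then one inversive transformation sends every $c_v$ to $c_v'$ and every $n_f$ to $n_f'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The kind of a joint is the sign of $\bar w\cdot\bar w$, which \eqref{eq:gram} determines. Let $u$ and $w$ be the neighbors of $v$ on $f$. Then $\bar u,\bar w$ is a basis of the plane $\Pi=c_v^\perp\cap n_f^\perp$. By \eqref{eq:gram}, sending it to $\bar u',\bar w'$ defines an isometry $\Pi\to\Pi'$. One end of the black side is the point of $\ell_f$ proportional or orthogonal to $\bar w$, and the other is obtained likewise from $\bar u$. So the isometry sends these ends $x,y$ to $\pm x',\pm y'$, and the length $\arcosh|x\cdot y|$ is preserved.

(ii) The links $L(v)$ and $L'(v)$ now have equal sides and angles, so an isometry $H_v\to H'_v$ carries one to the other. Extend it linearly and send $c_v$ to $c_v'$. This gives an inversive transformation $U_v$ that matches the outer normals of the black sides. That is, $U_vn_f=n_f'$ for $f\ni v$, and so $U_vK_v=K_v'$.

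Let $vw$ be an edge with faces $f$ and $g$. The vectors $U_v\bar w$ and $\bar w'$ are orthogonal to the independent vectors $c_v',n_f',n_g'$ and have the same nonzero square, so they agree up to sign. Both lie in $K_v'$, which contains no line, so they are equal. Hence $U_vc_w=c_w'$, and symmetrically $U_wc_v=c_v'$. Thus $U_v$ and $U_w$ agree on $c_v,c_w,n_f,n_g$. These form a basis, because the first two span a nondegenerate plane and the last two span its orthogonal complement. So $U_v=U_w$, and the graph of $P$ is connected.
\end{proof}

\section{Cauchy's Count of Sign Changes}

We include the classical proof of the combinatorial step; see~\cite{AZ}. Sign changes are counted cyclically, skipping unlabeled items, so their number is always even.

\begin{Lemma}[Cauchy]\label{lem:count}
Label a nonempty set of edges of $P$ with signs $+$ and $-$. Then some vertex incident to a labeled edge has at most two sign changes around it.
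\end{Lemma}

\begin{proof}
Suppose not. Keep only one connected component of the graph of labeled edges, and let it have $V$ vertices, $E$ edges and $F$ faces. At least $4V$ corners lie between edges of opposite signs. The boundary walk of a face has some length $d\ge3$. It passes an even number of such corners, and hence at most $2d-4$. Summing over the faces gives $4V\le4E-4F$, contrary to $V-E+F=2$.
\end{proof}

\section{The Four Vertex and Arm Lemmas}

\subsection{A monotonicity property}
Let $\rho$ be the signed distance from a line $\lambda$ in the hyperbolic plane. The \emph{state} of a moving point is the pair $(\rho,\theta)$, where $\theta$ is the clockwise angle from $\nabla\rho$ to the direction of travel.

\begin{Lemma}\label{lem:flow}
Start in a state $(\rho,\theta)$ with $0<\theta\le\pi$, and travel a distance $t>0$ along a geodesic. The new state satisfies
\begin{equation}\label{eq:rho}
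\sinh\rho_t=\sinh\rho\cosh t+\cosh\rho\cos\theta\sinh t .
\end{equation}
If $\theta=\pi$ then $\theta_t=\pi$. Otherwise $0<\theta_t<\pi$ and
\begin{equation}\label{eq:theta}
\cot\theta_t=\frac{\tanh\rho\sinh t+\cos\theta\cosh t}{\sin\theta}.
\end{equation}
Consequently, if $\rho'\ge\rho$ and $0<\theta'\le\theta$, then $\rho'_t\ge\rho_t$ and $0<\theta'_t\le\theta_t$. Moreover $\rho_t'>\rho_t$ unless the two initial states coincide.
\end{Lemma}

\begin{proof}
In the hyperboloid model $\sinh\rho(x)=x\cdot u$, where $u$ is a unit normal of $\lambda$. The projection of $u$ to the tangent plane at $x$ is $\cosh\rho\,\nabla\rho$. Along a geodesic, $h(t)=\sinh\rho_t$ therefore satisfies
\[
\ddot h=h,\qquad \dot h=\cosh\rho_t\cos\theta_t .
\]
Also $\cosh\rho_t\sin\theta_t$ is constant, being the product of $u$ with the unit normal of the geodesic. This gives \eqref{eq:rho}, the range of $\theta_t$, and \eqref{eq:theta}.

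Put $B=\cosh t+\tanh\rho\cos\theta\sinh t$, which is positive. The right side of \eqref{eq:rho} has $\rho$-derivative $B\cosh\rho$ and is strictly decreasing in $\theta$. The right side of \eqref{eq:theta} is increasing in $\rho$ and has $\theta$-derivative $-B/\sin^2\theta$. The comparison follows.
\end{proof}

\subsection{The four vertex lemma}
As in~\cite{BBP}, this is deduced by Cauchy's argument from an arm lemma, Lemma~\ref{lem:arm} below. That lemma says in particular that enlarging joints along an arc of a link moves the ends of the arc apart.

\begin{Lemma}[Four Vertex Lemma]\label{lem:four}
Let $L$ and $L'$ be links whose corresponding black sides have equal lengths and whose corresponding joints are of the same kind. Label a joint $+$ if it is larger in $L'$, and $-$ if it is smaller. If any joint is labeled, there are at least four sign changes.
\end{Lemma}

\begin{proof}
After reflections, we may assume that both boundaries run clockwise.

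Suppose there are exactly two sign changes. Choose two black sides that separate the signs $+$ from the signs $-$, and cut $L$ and $L'$ at their midpoints $X,Y$ and $X',Y'$. Lemma~\ref{lem:arm}, applied to the arcs carrying $+$, gives $|X'Y'|>|XY|$. Applied to the other arcs, with $L$ and $L'$ exchanged, it gives $|XY|>|X'Y'|$.

Suppose there is no sign change, and say all labels are $+$. Delete the middle thirds $XY$ and $X'Y'$ of two corresponding black sides. Lemma~\ref{lem:arm}, applied to what remains, gives $|X'Y'|>|XY|$. But these lengths are equal.
\end{proof}

\subsection{The arm lemma}

\begin{Definition}[Arm]
An \emph{arm} is a polygonal path $x_0x_1\cdots x_m$ in the hyperbolic plane, with $m\ge 2$ and side lengths $l_i=|x_{i-1}x_i|>0$, that turns clockwise through an angle $\kappa_i\in(0,\pi)$ at $x_i$ for $0<i<m$. It is \emph{convex} if $x_0\ne x_m$ and, together with the \emph{chord} $x_mx_0$, it bounds a convex polygon. Straight angles at $x_0$ and $x_m$ are allowed. A side is \emph{square} if the arm turns through $\pi/2$ at both of its ends.
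\end{Definition}

The arcs in the preceding proof are convex arms, and their green sides are square. Enlarging a green vertex decreases the turning angle there.

\begin{Lemma}[Arm Lemma]\label{lem:arm}
Let $A=x_0\cdots x_m$ be a convex arm and $A'=x_0'\cdots x_m'$ any arm. Suppose that $\kappa_i'\le\kappa_i$ and $l_i'\ge l_i$ for all $i$, and that $l_i'=l_i$ unless the $i$th side of $A$ is square. Then $|x_0'x_m'|\ge|x_0x_m|$, strictly so if any of the assumed inequalities is strict.
\end{Lemma}

\begin{proof}
\emph{Step 1: the choice of $\rho$.}
Let $Q$ be the polygon bounded by $A$ and its chord, and let $\mu$ be the line of the chord. Distance from $\mu$ is a convex function, so its maximum on $Q$ is attained at a vertex $x_j$, where $0<j<m$. Let $\lambda$ be the perpendicular from $x_j$ to $\mu$. Let $\rho$ be the signed distance from $\lambda$ that increases along $\mu$ from $x_0$ to $x_m$. Then
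\[
|x_0x_m|=\rho(x_m)-\rho(x_0).
\]

Call the lines perpendicular to $\lambda$ \emph{horizontal}, and orient them by $\nabla\rho$. They foliate the plane, and $\mu$ is the only one that supports $Q$ and has $Q$ on its left. On the horizontal line through $x_j$, every other point is farther from $\mu$ than $x_j$ is. So this line meets $Q$ only at $x_j$, and it has $Q$ on its right. The direction $\nabla\rho$ therefore splits the turn at $x_j$ into two positive parts, $\kappa_j=\kappa^-+\kappa^+$.

At $x_j'$ take the direction that splits $\kappa_j'$ in the same ratio. Let $\rho'$ be the signed distance from the line through $x_j'$ perpendicular to that direction, increasing in that direction. We shall prove
\begin{equation}\label{eq:half}
\rho'(x_m')\ge\rho(x_m),
\end{equation}
strictly if an assumed inequality at or after $x_j$ is strict. Reversing and reflecting both arms gives likewise $\rho'(x_0')\le\rho(x_0)$. Since $\rho'$ is $1$-Lipschitz, the lemma then follows from
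\[
|x_0'x_m'|\ge\rho'(x_m')-\rho'(x_0')\ge\rho(x_m)-\rho(x_0)=|x_0x_m| .
\]

\emph{Step 2: the states along $A$.}
Follow $A$ from $x_j$ to $x_m$. It leaves $x_j$ in the state $(0,\kappa^+)$, and the turn at each later vertex $x_i$ adds $\kappa_i$ to $\theta$. We need two facts.

(a) \emph{The angle $\theta$ stays in $(0,\pi]$.} By Lemma~\ref{lem:flow}, it can first reach $\pi$ only during a turn. The horizontal line through that vertex then supports $Q$ and has $Q$ on its left, so it is $\mu$. The turn therefore ends there, and $A$ runs along $\mu$ to $x_m$ with $\theta=\pi$.

(b) \emph{At the end of a square side, $A$ arrives with $\theta\le\pi/2$ and $\rho>0$.} The first inequality follows from (a), since a turn through $\pi/2$ comes next. If the side starts at $x_j$, it starts with $\rho=0$ and $\theta=\kappa^+<\pi/2$, so \eqref{eq:rho} gives the second. Otherwise it starts with $\theta>\pi/2$. Let $l$ be its length and let $h=\sinh\rho$ along it. Then $\dot h(l)\ge0$ and, since $\ddot h=h$,
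\[
0>\dot h(0)=\dot h(l)\cosh l-h(l)\sinh l .
\]
Hence $h(l)>0$.

\emph{Step 3: the comparison.}
Follow both arms, measuring the state of $A'$ with $\rho'$. We claim that on leaving $x_i$ and $x_i'$, for $j\le i<m$,
\begin{equation}\label{eq:order}
\rho'\ge\rho\qquad\text{and}\qquad 0<\theta'\le\theta .
\end{equation}
This holds for $i=j$ by the choice of $\rho'$. By (a) and Lemma~\ref{lem:flow}, it persists while both arms advance by the distance $l_{i+1}$. If $A'$ has farther to go on this side, the side is square, so (b) gives $\rho'>0$ and $\theta'\le\pi/2$ at that moment. By \eqref{eq:rho} and \eqref{eq:theta}, the extra travel increases $\rho'$ and does not increase $\theta'$. So \eqref{eq:order} holds on arrival at the next vertices. A turn there preserves it, because $0<\kappa_{i+1}'\le\kappa_{i+1}$.

Arrival at the last vertices gives \eqref{eq:half}. A strictly longer side gives $\rho'>\rho$ at its end, and a strictly smaller turn gives $\rho'>\rho$ at the end of the next side. By Lemma~\ref{lem:flow}, this strict inequality is never lost.
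\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Label each edge $e$ of $P$ with the sign of $s'(e)-s(e)$, leaving it unlabeled if the sizes agree. Suppose some edge is labeled. Lemma~\ref{lem:count} gives a vertex $v$, incident to a labeled edge, with at most two sign changes. The joints of $L(v)$ carry the same labels as the edges at $v$, in the same cyclic order. In view of Lemma~\ref{lem:links}(i), this contradicts Lemma~\ref{lem:four}.

So all sizes agree, and Lemma~\ref{lem:links}(ii) gives an inversive transformation $U$ with $Uc_v=c_v'$ and $Un_f=n_f'$ for all $v$ and $f$. If $U$ reversed the orientation of the sphere, it would carry the positive direction along $n_f$ to the negative direction along $n_f'$. The circles of $f$ would then be met in opposite orders in $\mathcal{C}$ and $\mathcal{C}'$, contrary to consistent orientation. Hence $U$ is a M\"obius transformation.\qed

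\section{Tangent Circles}\label{sec:tangent}

Now allow edges with $c_v\cdot c_w=-1$, along which the disks are externally tangent. For such an edge $\bar w=c_v+c_w$ is null, and $\ell_f$ and $\ell_g$ share an ideal point. Following~\cite{BBL}, we extend the definition of properness by asking that $L(v)$ have finite area, instead of being compact. We admit an ideal vertex, or \emph{cusp}, as a third kind of joint.

\begin{Theorem}\label{thm:tangent}
With this definition, the Main Theorem remains true when adjacent disks are allowed to be externally tangent.
\end{Theorem}

\begin{proof}
It suffices to extend Lemmas~\ref{lem:links} and~\ref{lem:four}.

\emph{Links.} At a cusp, $\bar w$ is future-pointing, since both it and the future null vector of the cusp lie in $K_v$. Choose an upper half-plane coordinate $z$ on $H_v$ in which $x\cdot\bar w=-1/\operatorname{Im}z$ and the link lies between the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=s$. Call $s$ the size of the cusp. The products of $x$ with the two outer normals are $-\operatorname{Re}z/\operatorname{Im}z$ and $(\operatorname{Re}z-s)/\operatorname{Im}z$. Hence
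\begin{equation}\label{eq:cusp}
n_f+n_g=s\,(c_v+c_w),
\end{equation}
and the size is again the same at both ends of the edge.

The isometry $\Pi\to\Pi'$ in Lemma~\ref{lem:links}(i) preserves products with $\bar w$. It therefore identifies corresponding black sides in a way that respects the height $\operatorname{Im}z$ at each cusp. So links with equal sizes are congruent, as before. In part (ii), for a tangent edge, $U_v\bar w=\bar w'$ now follows from \eqref{eq:cusp}. Then $U_w^{-1}U_v$ fixes $c_v$ and $n_f$, and it fixes the null vector $\bar w$ in the Lorentzian plane orthogonal to them. So it is the identity.

\emph{Sign changes.} Cut the links as in Lemma~\ref{lem:four}, using any corresponding interior points of the black sides. If there is no sign change and some cusp is labeled, make the cut in a side that does not end at that cusp. Let $A$ and $A'$ be corresponding arcs, from $X$ to $Y$ and from $X'$ to $Y'$. Suppose no joint is smaller in $A'$ and some joint is larger. We must show $|X'Y'|>|XY|$.

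For large $T$, cut off each cusp of $A$ by the geodesic segment from $iT$ to $s+iT$, with coordinates chosen so that $A$ reaches $iT$ first. This gives a convex arm $A_T$. Form $A_T'$ from $A_T$ by giving the other joints their sizes in $A'$ and, at each cusp, decreasing the turn at $iT$ by $2(s'-s)/T$. These turns tend to $\pi/2$, so Lemma~\ref{lem:arm} applies to $A_T$ and $A_T'$. The counterclockwise rotation about $iT$ through an angle $2\varphi$ is
\[
z\mapsto\frac{z\cos\varphi+T\sin\varphi}{-T^{-1}z\sin\varphi+\cos\varphi}.
\]
For $\varphi=(s'-s)/T$ it tends to $z\mapsto z+s'-s$ as $T\to\infty$. So the chord length of $A_T'$ tends to $|X'Y'|$, and $|X'Y'|\ge|XY|$. This argument did not use the convexity of $A'$.

If no cusp is larger in $A'$, the chord length of $A_T'$ equals $|X'Y'|$, and Lemma~\ref{lem:arm} gives strict inequality. Otherwise take a larger cusp; by our choice of cut, we may assume that $X'$ and $Y'$ are not on a common side ending at it. After leaving this cusp, the boundary of the convex polygon $L'$ meets $Y'$ and then $X'$. Along it $\operatorname{Re}z$ decreases, strictly except on the two vertical sides. Hence $\operatorname{Re}X'<\operatorname{Re}Y'$. Narrowing this cusp of $A'$ slightly moves $Y'$ horizontally towards $X'$ and strictly shortens the chord. The weak inequality still applies to the narrowed arc, so $|X'Y'|>|XY|$.
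\end{proof}

\end{document}
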